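\documentclass[12pt,a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fav}{\operatorname{Fav}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Lip}{\operatorname{Lip}}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Favard length and Riesz capacity]{Favard length and Riesz capacity of rotated four-corner Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider four-corner Cantor sets in which the radii $r_k$ are arbitrary and every disc may be rotated. Chang, D\k{a}browski and Del Nin asked which radii and rotations give positive Favard length. Positive Riesz $1$-capacity, that is $\sum_k 4^{-k}/r_k<\infty$, is sufficient. It is also necessary, almost surely, when the rotations are independent and uniformly distributed.

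First, we prove that this condition is not necessary in general, so that the radii alone do not decide the matter. We construct a set of this type which has zero capacity, although its projection in every direction has positive length.

Second, we show that no measure detects these projections: every finite measure on the set has singular projections in all but countably many directions.

Third, we prove that capacity does give the right criterion for independent rotations under weak assumptions. These cover every non-degenerate common law, and arbitrarily small random perturbations of any given rotations.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The objects of this paper are the following planar Cantor sets. Take radii $r_0=1$ and $0<r_{k+1}\le r_k/3$, and an angle $\omega_u$ for each finite word $u$ in the alphabet $\{0,1,2,3\}$. Writing $|u|$ for the length of $u$ and $d_k=r_k-r_{k+1}$, define points $c_u\in\C$ by
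\begin{displaymath}
c_\emptyset=0,\qquad c_{uj}=c_u+d_{|u|}\,e^{i(\omega_u+j\pi/2)},\quad j=0,1,2,3.
\end{displaymath}
Let $D_u$ be the closed disc with centre $c_u$ and radius $r_{|u|}$. The four discs $D_{uj}$ are disjoint and internally tangent to $D_u$. We put
\begin{displaymath}
K_n=\bigcup_{|u|=n}D_u,\qquad K=\bigcap_{n\ge0}K_n,\qquad \theta_k=\frac{1}{4^kr_k}.
\end{displaymath}
The natural measure on $K$ gives mass $4^{-|u|}$ to $D_u$. When all the angles are equal, these are the non-homogeneous Cantor sets of Garnett \cite{Ga}.

Write $\pi_\varphi(z)=\operatorname{Re}(e^{-i\varphi}z)$. The Favard length of a compact set $E\subset\C$ is $\Fav(E)=\int_0^\pi|\pi_\varphi(E)|\,d\varphi$. Its Riesz capacity $\Capa_1(E)$ is the reciprocal of the least energy $\iint|z-z'|^{-1}\,d\nu(z)\,d\nu(z')$ of a probability measure $\nu$ on $E$. By the energy estimate of Mattila \cite{Ma1} and \cite[Lemma 1.5]{CDD}, for every choice of angles
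\begin{equation}\label{mattila}
\Fav(K_n)\gtrsim\Capa_1(K_n)\sim\Big(\sum_{k=0}^n\theta_k\Big)^{-1}.
\end{equation}
Thus $\Capa_1(K)>0$ precisely when $\sum_k\theta_k<\infty$, and in this case $\Fav(K)>0$.

Chang, D\k{a}browski and Del Nin \cite[Problem 1.1]{CDD} asked for which radii and angles $\Fav(K)>0$. For equal angles the question goes back at least to \cite[Problem 7]{Ma3}. It is proved in \cite{CDD} that \eqref{mattila} is sharp in expectation if the angles are uniformly distributed, and chosen independently either for each disc or for each generation. In these models $\Fav(K)=0$ almost surely whenever $\sum_k\theta_k=\infty$. This leaves open whether the angles matter at all, that is, whether $\Capa_1(K)=0$ always implies $\Fav(K)=0$. Our first theorem answers this in the negative.

\begin{thm}\label{main}
Let $\Psi\colon[0,\infty)\to[1,\infty)$ be non-decreasing, with $\Psi(k)=o(\log k)$ as $k\to\infty$. There exist radii with $r_{k+1}/r_k\in\{1/4,1/3\}$, and angles $\omega_u$, with the following properties.
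\begin{itemize}
\item[(i)] $\inf_\varphi|\pi_\varphi(K)|>0$.
\item[(ii)] $\sum_k\theta_k/\Psi(k)=\infty$ and $\sum_k\theta_k^2<\infty$. In particular, $\Capa_1(K)=0$.
\end{itemize}
\end{thm}

The closest earlier result is due to Bateman and Volberg \cite{BV}. For the classical four-corner set, where $r_k=4^{-k}$ and the angles are equal, they proved that $\Fav(K_n)\gtrsim(\log n)/n$. This exceeds \eqref{mattila} by a logarithm. Chang, Shmerkin and Suomala \cite{CSS} extended the bound to other constructions in which the projections of the pieces tile in one direction. All these sets have zero Favard length, and the gain concerns only the rate of decay. For the classical set, Marshall and Uriarte-Tuero \cite{MU} have shown that the gain is at most a power of $\log n$. Our proof uses the Bateman--Volberg logarithm at a sparse sequence of places in the construction to keep the projections from decaying at all.

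The usual way to prove that projections have positive length is to find a measure whose projections are absolutely continuous. For our set this is impossible, because different directions are served by disjoint parts of it.

\begin{thm}\label{singular}
The set $K$ in Theorem \ref{main} can be chosen so that there are Borel sets $K^\varphi\subset K$, $\varphi\in\R$, with
\begin{displaymath}
|\pi_\varphi(K\setminus K^\varphi)|=0\ \text{ for every }\varphi,\qquad K^\varphi\cap K^{\varphi'}=\emptyset\ \text{ if }\varphi-\varphi'\notin\tfrac\pi4\mathbb{Z}.
\end{displaymath}
Consequently, every finite Borel measure on $K$ has singular projections in all but countably many directions. Moreover, the natural measure has a singular projection in every direction.
\end{thm}

If there is no restriction on the geometry, Venetian blind constructions allow one to treat different directions separately; see Falconer \cite{Fa} and Mattila \cite{Ma2}. Those constructions rely on long thin pieces. Here each piece splits into four pieces at the corners of a square, and the mass of a ball centred on $K$ depends, up to a constant, only on its radius.

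Theorem \ref{singular} bears on the open half of Vitushkin's conjecture, which says that sets of positive Favard length have positive analytic capacity. Chang and Tolsa \cite{CT} obtain positive analytic capacity from a measure whose projections are square integrable over an interval of directions. By Theorem \ref{singular}, no criterion that asks for non-singular projections of a single measure in uncountably many directions can prove the conjecture, even for the sets $K$. Our set does not contradict the conjecture, since $\sum_k\theta_k^2<\infty$ implies that its analytic capacity is positive \cite[Section 7]{CDD}.

The proof of Theorem \ref{singular} needs an upper bound of the exact order $1/n$ for a model in which the angles take only two values. This is a case of our third theorem.

\begin{thm}\label{indep}
Let the radii be arbitrary, and let the angles $\omega_u$ be independent random variables.
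\begin{itemize}
\item[(A)] Assume that every $\omega_u$ has a density on $\R/2\pi\mathbb{Z}$ bounded by $A$. The density may depend on $u$. Then, for all $n$ and $\varphi$,
\begin{displaymath}
\E|\pi_\varphi(K_n)|\lesssim_A\Big(\sum_{k=0}^n\theta_k\Big)^{-1}.
\end{displaymath}
\item[(B)] Assume that the law of $\omega_u$ depends only on $k=|u|$, and put $w_k(\varphi)=\Var[\cos4(\omega_u-\varphi)]$. Then, for all $n$ and $\varphi$,
\begin{displaymath}
\E|\pi_\varphi(K_n)|\lesssim\Big(\theta_n+\sum_{k=0}^{n-1}w_k(\varphi)\theta_k\Big)^{-1}.
\end{displaymath}
\end{itemize}
\end{thm}

Bounds of this order were first proved by Peres and Solomyak \cite{PS} for a random model on a grid; see \cite{CSS} for general grid models. For uniformly distributed angles they are due to Zhang \cite{Zh} (one angle for each generation) and Vardakis and Volberg \cite{VV} (one for each disc) when $r_k=4^{-k}$, and to \cite{CDD} for general radii. Like the last three papers, we use a recursion over the generations. We apply it to $\int(p+p^2/12)$, where $p$ is the probability that a line meets the set, and then no information on the shape of $p$ is needed.

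\begin{cor}\label{cor}
\begin{itemize}
\item[(a)] Let $\varepsilon>0$. If independent variables, uniform on $[-\varepsilon,\varepsilon]$, are added to the angles in Theorem \ref{main}, then the resulting set has zero Favard length almost surely.
\item[(b)] Let the radii be arbitrary, and let the angles be independent copies of a variable $\omega$ such that $e^{4i\omega}$ is not almost surely constant. Then, almost surely, $\Fav(K)>0$ if and only if $\sum_k\theta_k<\infty$. If the support of $e^{4i\omega}$ has at least three points, then $\E\Fav(K_n)\sim(\sum_{k\le n}\theta_k)^{-1}$, with constants depending on the law of $\omega$.
\end{itemize}
\end{cor}

We do not describe all the pairs of radii and angles with $\Fav(K)>0$, and we prove nothing new about the case of equal angles. What is settled here is that capacity is not the criterion, and that no condition on the radii alone can be.

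Implicit constants are absolute unless otherwise indicated. We will use Hoeffding's inequality \cite{Ho}: if $\xi_1,\dots,\xi_N$ are independent with values in $[0,B]$, then for $t>0$ and either choice of sign
\begin{equation}\label{hoeffding}
\PP\Big(\pm\sum_{i=1}^N(\xi_i-\E\xi_i)\ge t\Big)\le\exp\Big(-\frac{2t^2}{NB^2}\Big).
\end{equation}

\section{Upper bounds for independent angles}

This section contains the proofs of Theorem \ref{indep} and Corollary \ref{cor}. Fix $n$ and $\varphi$.

\subsection{A recursion for the hitting probabilities}
For $|u|\le n$ let $E_u=(K_n\cap D_u)-c_u$. This set depends only on the angles attached to $u$ and to the words extending $u$. Define
\begin{displaymath}
p_u(t)=\PP(t\in\pi_\varphi(E_u)),\qquad y_u=\int_\R\Big(p_u(t)+\frac{p_u(t)^2}{12}\Big)\,dt.
\end{displaymath}
The function $p_u$ vanishes outside $[-r_{|u|},r_{|u|}]$, and $y_u\sim\int p_u=\E|\pi_\varphi(E_u)|$. For $|u|=k<n$, consider the random functions
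\begin{displaymath}
X_{u,j}(t)=p_{uj}\big(t-d_k\cos(\omega_u-\varphi+j\pi/2)\big),\qquad X_u=\sum_{j=0}^3X_{u,j}.
\end{displaymath}

\begin{lem}\label{recursion}
If $|u|<n$, then
\begin{displaymath}
y_u\le\sum_{j=0}^3y_{uj}-\frac1{12}\int_\R\Var[X_u(t)]\,dt.
\end{displaymath}
\end{lem}

\begin{proof}
The four sets $E_{uj}$ and the angle $\omega_u$ are independent. Hence
\begin{displaymath}
p_u=\E\Big[1-\prod_{j=0}^3(1-X_{u,j})\Big].
\end{displaymath}
For $x_0,\dots,x_3\in[0,1]$ with sum $x$, and for $i\ne l$, one has $1-\prod_j(1-x_j)\le x-x_ix_l$. Averaging over the twelve ordered pairs $(i,l)$ gives
\begin{displaymath}
1-\prod_j(1-x_j)\le x-\frac1{12}\Big(x^2-\sum_jx_j^2\Big).
\end{displaymath}
It follows that
\begin{displaymath}
p_u+\frac{\E[X_u^2]}{12}\le\sum_j\E\Big[X_{u,j}+\frac{X_{u,j}^2}{12}\Big].
\end{displaymath}
Since $0\le p_u\le\E X_u$, we have $\E[X_u^2]\ge p_u^2+\Var[X_u]$. Integrate in $t$, and use that $X_{u,j}$ is a translate of $p_{uj}$.
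\end{proof}

\subsection{A lower bound for the variance}
In case (B) we write $w_k=w_k(\varphi)$. In case (A), $w_k$ will be a positive constant depending only on $A$.

\begin{lem}\label{variance}
If $|u|=k<n$, then
\begin{displaymath}
\int_\R\Var[X_u(t)]\,dt\gtrsim\frac{w_k}{r_k}\Big(\sum_{j=0}^3y_{uj}\Big)^2.
\end{displaymath}
\end{lem}

\begin{proof}
Let $\widehat f(s)=\int f(t)e^{-ist}\,dt$. By Plancherel's theorem the left hand side equals $(2\pi)^{-1}\int\Var[\widehat X_u(s)]\,ds$. It therefore suffices to prove that
\begin{equation}\label{lowfreq}
\Var[\widehat X_u(s)]\gtrsim w_k\sum_jy_{uj}^2,\qquad \frac1{2r_k}\le s\le\frac1{r_k}.
\end{equation}
For such $s$, put $x=sd_k\in[1/3,1]$, $z_j=\widehat p_{uj}(s)$ and $\psi=\omega_u-\varphi$. Then
\begin{equation}\label{expsum}
\widehat X_u(s)=\sum_{j=0}^3z_je^{-ix\cos(\psi+j\pi/2)}.
\end{equation}
On the support of $p_{uj}$ we have $|st|\le1/3$, so $|z_j|\ge\cos(1/3)\int p_{uj}\gtrsim y_{uj}$.

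\emph{Case} (A). We claim that the variance of \eqref{expsum} is at least $c(A)\sum_j|z_j|^2$, with $c(A)>0$, for all $z\in\C^4$, all $x\in[1/3,1]$ and all laws of $\psi$ with density at most $A$. These laws form a weakly compact set, and the variance is jointly continuous in $z$, $x$ and the law. So we only need to check that it does not vanish for $z\ne0$.

If it vanishes, then \eqref{expsum} is constant on a set of $\psi$ of positive measure, and hence for all complex $\psi$. Fix $j$, take $\psi=-(j+1)\pi/2+i\eta$, and let $\eta\to+\infty$. The $j$th exponential has modulus $e^{x\sinh\eta}$, while the other three have modulus at most $1$. Thus $z_j=0$. This proves the claim, and \eqref{lowfreq} with $w_k=c(A)$.

\emph{Case} (B). Now the four functions $p_{uj}$ coincide, and \eqref{expsum} equals $z_0P(\psi)$, where
\begin{displaymath}
P(\psi)=2f(\cos^2\psi)+2f(\sin^2\psi),\qquad f(t)=\cos(x\sqrt t).
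\end{displaymath}
The power series of $f$ shows that $f''\ge x^4/12-x^6/120\ge x^4/15$ on $[0,1]$. With $\rho=|\cos2\psi|/2$ we have $P=2f(\frac12+\rho)+2f(\frac12-\rho)$, and the derivative of this expression in $\rho$ is at least $4\rho x^4/15$. Since $\rho^2=(1+\cos4\psi)/8$, we obtain
\begin{displaymath}
|P(\psi)-P(\psi')|\ge\frac{x^4}{60}\,|\cos4\psi-\cos4\psi'|.
\end{displaymath}
Taking for $\psi'$ an independent copy of $\psi$ gives $\Var[P(\psi)]\gtrsim w_k$, and \eqref{lowfreq} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{indep}]
Let $Y_k=\sum_{|u|=k}y_u$. The two lemmas and the Cauchy--Schwarz inequality give
\begin{displaymath}
0<Y_k\le Y_{k+1}-c\,w_k\theta_kY_{k+1}^2,\qquad 0\le k<n,
\end{displaymath}
with an absolute $c>0$. Hence $1/Y_k\ge1/Y_{k+1}+c\,w_k\theta_k$. Sum over $k$, and note that $1/Y_n\sim\theta_n$ and $\E|\pi_\varphi(K_n)|\le Y_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
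Part (a) follows from case (A), since $\sum_k\theta_k=\infty$. In (b), $w_k(\varphi)$ is the covariance form of the planar random vector $e^{4i\omega}$, evaluated at $e^{4i\varphi}$. The form is non-zero, so $w_k(\varphi)$ vanishes for at most finitely many $\varphi\in[0,\pi)$. If $\sum_k\theta_k=\infty$, case (B) and Fubini's theorem give $\E\Fav(K)=0$. If the support has three points, it does not lie on a line, and $\inf_\varphi w_k(\varphi)>0$. The lower bounds are \eqref{mattila}.
\end{proof}

\section{A block with large projections near a few directions}

Let $\alpha=\arctan(1/3)$. A \emph{block of length $L$} is a set $K_L$ built with the radii $r_k=4^{-k}$ and with all angles in $\{\alpha,-\alpha\}$. We denote the centres of its discs by $\beta_v$, $|v|=L$, and the length of its projection under $\pi_\psi$ by $\lambda(\psi)$.

\begin{lem}\label{block}
There are absolute constants $c_0,C_0>0$ such that for every $L\ge4$ some block of length $L$ satisfies
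\begin{equation}\label{blocklow}
\frac1{2\pi}\int_0^{2\pi}\lambda(\psi)\,d\psi\ge c_0\frac{\log L}{L}
\end{equation}
and
\begin{equation}\label{blockup}
\frac1{2\pi}\int_0^{2\pi}\lambda(\psi)\sin^2(4\psi)\,d\psi\le\frac{C_0}{L}.
\end{equation}
\end{lem}

\begin{proof}
Choose the signs of the angles independently, with equal probabilities. In Theorem \ref{indep}(B) we then have $\theta_k=1$ and $w_k(\psi)=\sin^2(4\alpha)\sin^2(4\psi)$, where $\sin4\alpha=24/25$. So \eqref{blockup} holds in expectation, and hence for some choice of signs.

The bound \eqref{blocklow} holds for every choice of signs. The argument is that of Bateman and Volberg \cite{BV} (see also \cite[Appendix A]{CSS}), and we include it for completeness. For either sign, the numbers $\cos(\pm\alpha+j\pi/2)$ are $\pm1/\sqrt{10}$ and $\pm3/\sqrt{10}$. Therefore, inside a disc of generation $k$, the real parts of the centres $\beta_v$ form an arithmetic progression with $4^{L-k}$ distinct terms and gap $\sim4^{-L}$. The four children of the disc correspond to four consecutive runs of this progression.

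Fix $\sigma\in[1/L,1/2]$, and let $N_\psi(t)$ be the number of discs of the block whose image under $\pi_\psi$ contains $t$. Then $\int N_\psi=2$, and
\begin{displaymath}
\int_\sigma^{2\sigma}\!\!\int_\R N_\psi(t)^2\,dt\,d\psi\lesssim4^{-L}\sum_{v,v'}\big|\{\psi\in[\sigma,2\sigma]:|\pi_\psi(\beta_v-\beta_{v'})|\le2\cdot4^{-L}\}\big|.
\end{displaymath}
The terms with $v=v'$ contribute $\sigma$. Suppose that the longest common prefix of $v$ and $v'$ has length $k<L$. Then $|\beta_v-\beta_{v'}|\sim4^{-k}$, so the set of $\psi$ above has measure $\lesssim\min\{\sigma,4^{k-L}\}$. It is empty unless $|\operatorname{Re}(\beta_v-\beta_{v'})|\lesssim4^{-L}+\sigma4^{-k}$. As the two real parts lie in different runs, this leaves $\lesssim(1+\sigma4^{L-k})^2$ pairs for each prefix. Thus
\begin{align*}
\int_\sigma^{2\sigma}\!\!\int_\R N_\psi(t)^2\,dt\,d\psi&\lesssim\sigma+\sum_{k<L}4^{k-L}(1+\sigma4^{L-k})^2\min\{\sigma,4^{k-L}\}\\
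&\lesssim\sigma+\sum_{k<L}(\sigma4^{k-L}+\sigma^2)\lesssim L\sigma^2.
\end{align*}
By the Cauchy--Schwarz inequality, $\int_\sigma^{2\sigma}\lambda(\psi)\,d\psi\gtrsim\sigma^2/(L\sigma^2)=1/L$. Summing over dyadic $\sigma\in[1/L,1/2]$ proves \eqref{blocklow}.
\end{proof}

From now on we fix, for each $L\ge4$, one block as in the lemma.

\section{Every projection of $K$ can have positive length even if $\Capa_1(K)=0$}\label{sec:main}

We turn to Theorem \ref{main}. The construction alternates between two phases. In the first, the ratio is $1/3$ and the angles are uniformly random; on average, each generation multiplies the number of discs on a line by $4/3$. In the second, each disc is replaced by a randomly rotated block of length $L$. By \eqref{blocklow}, a line then survives in a proportion $\gtrsim(\log L)/L$ of these discs. The first phase is made just long enough to compensate for this loss.

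\subsection{Minorants for the survival probability}
Let $U$ be uniformly distributed on $[0,2\pi)$. For a Lipschitz function $h\ge0$ supported in $[-1,1]$, define
\begin{displaymath}
Th(t)=4\,\E\,h(3t-2\cos U).
\end{displaymath}
Then $Th$ is again supported in $[-1,1]$, and
\begin{equation}\label{Tbasic}
\int Th=\frac43\int h,\qquad\|Th\|_\infty\le4\|h\|_\infty,\qquad\Lip(Th)\le12\Lip(h).
\end{equation}
The function $T^jh$ is the convolution of $4^jh(3^j\cdot)$ with the law of $\sum_{i=1}^j2\cdot3^{-i}\cos U_i$, where the $U_i$ are independent copies of $U$. For $j=1$ this law has density at least $3/(2\pi)$ on $(-2/3,2/3)$. Hence
\begin{equation}\label{Tlow}
Th(t)\ge\frac13\int Th,\qquad|t|\le1/3.
\end{equation}
For $j=5$ the Fourier transform of the law is a product of five Bessel functions $J_0$, so it is $O(|s|^{-5/2})$, and the law has a bounded Lipschitz density. Hence there is an absolute constant $C_1$ such that
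\begin{equation}\label{Tup}
\|T^jh\|_\infty+\Lip(T^jh)\le C_1\int T^jh,\qquad j\ge5.
\end{equation}

Fix $\delta>0$ by $(341+24C_1)\delta=1/4$, and fix a function $\chi$ with $1_{[-1/4,1/4]}\le\chi\le1_{[-1/3,1/3]}$ and $\Lip(\chi)=12$. Let $m=m(L)$ be the least integer with $24(3/4)^m\le c_0(\log L)/L$. There is an absolute $L_*$ such that, for $L\ge L_*$,
\begin{equation}\label{mL}
(3/4)^m\sim\frac{\log L}{L},\qquad m\ge5,\qquad L\le2^{m/2}.
\end{equation}
The last inequality uses $4/3<\sqrt2$.

\begin{lem}\label{minorants}
For $L\ge L_*$ there are functions $h^{0},\dots,h^{m}\colon\R\to[0,1]$, supported in $[-1,1]$, such that for all $t\in\R$:
\begin{itemize}
\item[(1)] $h^0(t)\le\delta\,\E\max_{|v|=L}\chi\big(4^L(t-\pi_U(\beta_v))\big)$;
\item[(2)] $h^{j+1}(t)\le1-\E\prod_{i=0}^3\big[1-h^j(3t-2\cos(U+i\pi/2))\big]$ for $0\le j<m$;
\item[(3)] $h^m(t)\ge\delta\chi(t)$.
\end{itemize}
Moreover, $\Lip(h^j)\le1$ for $j\ge5$, and $\Lip(h^j)\lesssim4^L$ for $j\le4$.
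\end{lem}

\begin{proof}
Denote the expectation in (1) by $g(t)$. Then $0\le g\le1$, $g$ is supported in $[-1,1]$, and $\Lip(g)\le12\cdot4^L$. Shrinking finitely many intervals of equal length by the factor $4$ about their centres keeps at least a quarter of the length of their union. So \eqref{blocklow} gives
\begin{displaymath}
\int g\ge\frac{c_0\log L}{4L}\ge6(3/4)^m.
\end{displaymath}
Let $h^0$ be the multiple of $g$ with $\int h^0=6\delta(3/4)^m$. Then (1) holds. By \eqref{Tbasic} and \eqref{Tup},
\begin{displaymath}
\sum_{j=0}^m\|T^jh^0\|_\infty\le\delta\sum_{j=0}^44^j+6C_1\delta\sum_{j=5}^m(3/4)^{m-j}\le\frac14.
\end{displaymath}
Define
\begin{displaymath}
h^j=a_jT^jh^0,\qquad a_j=\prod_{i<j}\big(1-2\|T^ih^0\|_\infty\big)\in[1/2,1].
\end{displaymath}
For $x_0,\dots,x_3\in[0,1]$ with sum $x$, we have $1-\prod_i(1-x_i)\ge x-x^2/2\ge(1-2\max_ix_i)x$. Thus the right hand side of (2) is at least $(1-2\|h^j\|_\infty)Th^j(t)\ge h^{j+1}(t)$. Since $\int T^mh^0=6\delta$, property (3) follows from \eqref{Tlow}. The Lipschitz bounds follow from \eqref{Tup} and \eqref{Tbasic}.
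\end{proof}

\subsection{The construction}
Let $n_1$ be a large absolute constant, to be fixed in Lemma \ref{concentration}. For $k<n_1$ let $r_{k+1}=r_k/3$, and give the angle $0$ to all words of length $k$.

Suppose that $b\ge1$ and that $r_k$ has been defined for $k\le n_b$. Choose an integer $L_b\ge\max\{L_*,100^b\}$ so large that
\begin{equation}\label{choice}
n_b+m(L_b)\le L_b\qquad\text{and}\qquad\theta_{n_b}\log L_b\ge b^4\,\Psi(2L_b).
\end{equation}
This is possible because $m(L)\lesssim\log L$ and $\Psi(k)=o(\log k)$. Put
\begin{displaymath}
m_b=m(L_b),\qquad k_b=n_b+m_b,\qquad n_{b+1}=k_b+L_b,
\end{displaymath}
and let $r_{k+1}=r_k/3$ for $n_b\le k<k_b$, and $r_{k+1}=r_k/4$ for $k_b\le k<n_{b+1}$. By \eqref{mL},
\begin{equation}\label{density}
\theta_k=\theta_{n_b}(3/4)^{m_b}\sim\theta_{n_b}\frac{\log L_b}{L_b},\qquad k_b\le k\le n_{b+1}.
\end{equation}

Part (ii) of Theorem \ref{main} can already be checked. As $n_{b+1}\le2L_b$, it follows from \eqref{choice} and \eqref{density} that the generations $k_b\le k<n_{b+1}$ contribute $\gtrsim1$ to $\sum_k\theta_k/\Psi(k)$. They contribute $\lesssim(\log L_b)^2/L_b$ to $\sum_k\theta_k^2$, which is summable in $b$. Along the remaining generations, $\theta_k$ runs through the sequence $(3/4)^i$, $i\ge0$.

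The angles are random. Let $\mathcal T$ be the set of integers in $\bigcup_b[n_b,k_b]$, and let $\Omega_u$, $|u|\in\mathcal T$, be independent copies of $U$.
\begin{itemize}
\item If $n_b\le|u|<k_b$, set $\omega_u=\Omega_u$.
\item If $|u|=k_b$ and $0\le|v|<L_b$, let $\omega_{uv}$ be the sum of $\Omega_u$ and the angle attached to $v$ in the block of length $L_b$.
\end{itemize}
In the second case $K_{n_{b+1}}\cap D_u$ is a rotated copy of the block:
\begin{equation}\label{copy}
c_{uv}=c_u+r_{k_b}e^{i\Omega_u}\beta_v,\qquad|v|=L_b.
\end{equation}

\subsection{A submartingale}
For $k\in\mathcal T$, let $k^+$ be the next element of $\mathcal T$, and let $\mathcal F_k$ be the $\sigma$-algebra generated by the $\Omega_u$ with $|u|<k$. It determines the discs of generation $k$. For $n_b\le k\le k_b$, let $h_k$ be the function $h^{k_b-k}$ given by Lemma \ref{minorants} with $L=L_b$. Define
\begin{displaymath}
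Z_k(a,\varphi)=1-\prod_{|u|=k}\Big[1-h_k\Big(\frac{a-\pi_\varphi(c_u)}{r_k}\Big)\Big],\qquad H_k(\varphi)=\int_\R Z_k(a,\varphi)\,da.
\end{displaymath}
We have $0\le Z_k\le1$, and $Z_k(a,\varphi)=0$ for $a\notin\pi_\varphi(K_k)$. Therefore
\begin{equation}\label{HK}
H_k(\varphi)\le|\pi_\varphi(K_k)|.
\end{equation}

\begin{lem}\label{submart}
For all $k\in\mathcal T$, $a$ and $\varphi$, we have $\E[Z_{k^+}(a,\varphi)\mid\mathcal F_k]\ge Z_k(a,\varphi)$.
\end{lem}

\begin{proof}
Write $1-Z_{k^+}=\prod_{|u|=k}\Pi_u$, where $\Pi_u$ collects the factors indexed by the words extending $u$. Given $\mathcal F_k$, the factor $\Pi_u$ depends only on $\Omega_u$, so these factors are conditionally independent. It is thus enough to prove that
\begin{displaymath}
1-\E[\Pi_u\mid\mathcal F_k]\ge h_k(t),\qquad t=(a-\pi_\varphi(c_u))/r_k.
\end{displaymath}
If $n_b\le k<k_b$, then $(a-\pi_\varphi(c_{ui}))/r_{k+1}=3t-2\cos(\Omega_u-\varphi+i\pi/2)$, and this is property (2) of Lemma \ref{minorants}. If $k=k_b$, then $h_{k^+}\ge\delta\chi$ by property (3) for $L_{b+1}$. Using \eqref{copy}, we get
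\begin{displaymath}
1-\Pi_u\ge\delta\max_{|v|=L_b}\chi\big(4^{L_b}(t-\pi_{\varphi-\Omega_u}(\beta_v))\big),
\end{displaymath}
and property (1) for $L_b$ completes the proof.
\end{proof}

We also need the initial value. In a generation with ratio $1/3$, every disc has two opposite children whose projected centres are at least $\frac{4}{3\sqrt2}r_k>2r_{k+1}$ apart. So, for each $\varphi$, there are $2^{n_1}$ discs of generation $n_1$ with disjoint projections. Since $h_{n_1}\ge\delta\chi$ and $\int\chi\ge1/2$,
\begin{equation}\label{initial}
H_{n_1}(\varphi)\ge5\tau\quad\text{for all }\varphi,\qquad\text{where }\tau=\frac{\delta}{10}\Big(\frac23\Big)^{n_1}.
\end{equation}

\subsection{All directions at once}
To treat all directions simultaneously we combine a large deviation estimate with a net of directions. This scheme is familiar from the study of projections of random fractals; see Shmerkin and Suomala \cite{SS}.

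\begin{lem}\label{concentration}
If the absolute constant $n_1$ is large enough, then with probability at least $3/4$,
\begin{displaymath}
H_{k^+}(\varphi)\ge H_k(\varphi)-\frac{2\tau}{(k-n_1+1)^2}\qquad\text{for all }k\in\mathcal T\text{ and all }\varphi.
\end{displaymath}
\end{lem}

\begin{proof}
Fix $k\in[n_b,k_b]$, and write $l=k-n_1$ and $t=\tau/(l+1)^2$. The constants $c,C>0$ below depend neither on $n_1$ nor on the sequence $(L_b)$.

First fix $\varphi$ and condition on $\mathcal F_k$. Cover $[-1,1]$ by at most $2/r_k$ consecutive half-open intervals $I_i$ of length $2r_k$, and put $\xi_i=\int_{I_i}Z_{k^+}(a,\varphi)\,da\in[0,2r_k]$. The variable $\xi_i$ depends only on those $\Omega_u$, $|u|=k$, for which $\pi_\varphi(D_u)$ meets $I_i$. Each $\pi_\varphi(D_u)$ meets at most two of the intervals, and these are adjacent. So the $\xi_i$ with even $i$ are independent, and so are those with odd $i$. Apply \eqref{hoeffding} to both families with $t/2$ in place of $t$. By Lemma \ref{submart} and $r_k\le3^{-k}$,
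\begin{equation}\label{onedir}
\PP\big(H_{k^+}(\varphi)\le H_k(\varphi)-t\big)\le2\exp\Big(-\frac{t^2}{16r_k}\Big)\le2\exp\big(-c(4/3)^{n_1}2^{l}\big).
\end{equation}

Next we estimate the dependence on $\varphi$. Since $|c_u|\le1$, we have $\Lip(H_j)\le2\cdot4^j\Lip(h_j)$ for every $j\in\mathcal T$. If $k<k_b-5$, then $k^+=k+1$, and both $h_k$ and $h_{k^+}$ are $1$-Lipschitz. If $k\ge k_b-5$, then $k^+\le k+L_b$, both functions have Lipschitz constant $\lesssim4^{L_b}$, and \eqref{mL} gives $L_b\le2^{m_b/2}\le2^{(l+5)/2}$. In either case,
\begin{displaymath}
\Lip(H_{k^+}-H_k)\le t\exp\big(C(n_1+2^{l/2})\big).
\end{displaymath}

Apply \eqref{onedir} at the points of a grid in $[0,2\pi]$ with spacing $\exp(-C(n_1+2^{l/2}))$. The probability that $H_{k^+}(\varphi)<H_k(\varphi)-2t$ for some $\varphi$ is then
\begin{displaymath}
\lesssim\exp\big(C(n_1+2^{l/2})-c(4/3)^{n_1}2^l\big).
\end{displaymath}
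The sum of these quantities over $l\ge0$ tends to $0$ as $n_1\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only (i) remains. On the event of Lemma \ref{concentration}, it follows from \eqref{HK} and \eqref{initial} that
\begin{displaymath}
|\pi_\varphi(K_k)|\ge5\tau-2\tau\sum_{l\ge0}(l+1)^{-2}\ge\tau
\end{displaymath}
for all $k\in\mathcal T$ and all $\varphi$. By compactness, $\pi_\varphi(K)$ is the intersection of the decreasing sets $\pi_\varphi(K_k)$. Hence $|\pi_\varphi(K)|\ge\tau$ for every $\varphi$.
\end{proof}

\section{Singular projections of measures on $K$}

Finally we prove Theorem \ref{singular}, for the random set of Section \ref{sec:main}. So far only the lower bound in Lemma \ref{block} has been used. The upper bound will show that, in a given direction, only the blocks rotated into a special position contribute to the projection.

Let $\lambda_b$ be the function $\lambda$ of the block of length $L_b$, and put $\Lambda_b(\psi)=\lambda_b(\psi)\sin^2(4\psi)$.

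\begin{lem}\label{equi}
With probability at least $3/4$,
\begin{displaymath}
4^{-k_b}\sum_{|u|=k_b}\Lambda_b(\varphi-\Omega_u)\le\frac{C_0+2}{L_b}\qquad\text{for all }b\ge1\text{ and all }\varphi.
\end{displaymath}
\end{lem}

\begin{proof}
Write $L=L_b$. For fixed $\varphi$ the summands are independent, take values in $[0,2]$, and have mean at most $C_0/L$ by \eqref{blockup}. There are $4^{k_b}\ge4^{m_b}\ge L^4$ of them, by \eqref{mL}. By \eqref{hoeffding}, their average exceeds $(C_0+1)/L$ with probability at most $e^{-L^2/2}$.

The number $\lambda_b(\psi)$ is the length of a union of $4^L$ intervals, each moving with speed at most $1$ as $\psi$ varies. Hence $\Lip(\Lambda_b)\le4^{L+2}$, and it suffices to control the average at $7L4^{L+2}$ equally spaced directions. Since $L\ge100^b$, the probability of failure for this $b$ is at most $7L4^{L+2}e^{-L^2/2}\le100^{-b}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{singular}]
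The events of Lemmas \ref{concentration} and \ref{equi} occur together with probability at least $1/2$. Assume that both occur. For $z\in K$, let $\Omega_b(z)=\Omega_u$, where $|u|=k_b$ and $z\in D_u$. Define
\begin{displaymath}
B_b^\varphi=\{z\in K:|\sin4(\varphi-\Omega_b(z))|>1/b\},\qquad K^\varphi=K\setminus\limsup_{b\to\infty}B_b^\varphi.
\end{displaymath}
If $|u|=k_b$, then $|\pi_\varphi(K\cap D_u)|\le r_{k_b}\lambda_b(\varphi-\Omega_u)$ by \eqref{copy}. Using Lemma \ref{equi}, \eqref{density} and \eqref{choice}, we find that
\begin{displaymath}
|\pi_\varphi(B_b^\varphi)|\le b^2r_{k_b}\sum_{|u|=k_b}\Lambda_b(\varphi-\Omega_u)\lesssim\frac{b^2}{\theta_{k_b}L_b}\sim\frac{b^2}{\theta_{n_b}\log L_b}\le\frac1{b^2}.
\end{displaymath}
By the Borel--Cantelli lemma, $|\pi_\varphi(K\setminus K^\varphi)|=0$ for every $\varphi$. If $z\in K^\varphi\cap K^{\varphi'}$, then $|\sin4(\varphi-\varphi')|\le2/b$ for all large $b$, so $\varphi-\varphi'\in\frac\pi4\mathbb Z$.

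Let $\nu$ be a finite Borel measure on $K$. By this disjointness, $\nu(K^\varphi)>0$ for at most countably many $\varphi$. For every other $\varphi$, the image of $\nu$ under $\pi_\varphi$ is carried by a set of zero length.

It remains to consider the natural measure $\mu$. Identify $K$ with the space of infinite words, so that $\mu$ does not depend on the angles. For two distinct words $z,z'$, the differences $\Omega_b(z)-\Omega_b(z')$, $b$ large, are independent and uniformly distributed modulo $2\pi$. So, almost surely,
\begin{equation}\label{notzero}
\sin4(\Omega_b(z)-\Omega_b(z'))\not\to0\qquad\text{as }b\to\infty.
\end{equation}
Since $\mu$ has no atoms, Fubini's theorem shows that, almost surely, \eqref{notzero} holds for $\mu\times\mu$ almost every pair. We choose an outcome with this property as well. As \eqref{notzero} fails on $K^\varphi\times K^\varphi$, we have $\mu(K^\varphi)=0$ for every $\varphi$. Thus every projection of $\mu$ is singular.
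\end{proof}

\begin{rem}
Two points of $K$ whose words have a longest common prefix of length $k$ are at distance between $r_k/4$ and $2r_k$, whatever the angles. Hence all the sets with the same radii are bilipschitz equivalent. Theorem \ref{main} and Corollary \ref{cor} therefore give two bilipschitz equivalent sets in this family, one with zero Favard length and the other with all projections of positive length.
\end{rem}

\end{document}
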